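\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\Gm{\Gamma}
\newcommand\om{\omega}
\newcommand\dt{\delta}
\newcommand\e{\varepsilon}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\vol{\operatorname{vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\re{\operatorname{Re}}
\newcommand\vd{\mathbf{d}}

\begin{document}

\title{Lattice points in products of many upper half planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gm$ be an irreducible lattice in $\PSL_2(\RR)^d$, and let $z,w$ be arbitrary points of the product of $d$ upper half planes. We count the $\gamma\in\Gm$ for which the vector of distances between $z$ and $\gamma w$ lies in a large ball, or in a polyhedron with faces in arbitrary directions. For regions with volume growth $V$ we obtain the error term $O(V^{1-c\,d^{-3/4}})$. The constant $c>0$ depends only on a bound for the spectral gap, and is absolute for congruence groups. The savings known before for these regions have order $1/d$, and for matrix norm balls that order is best possible. The proof applies Vinogradov's method to the orbit, with decoupling in place of the integer mean value theorem.
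\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\uhp$ be the upper half plane, with hyperbolic distance $\dist$ and measure $y^{-2}dx\,dy$. For $d\ge2$ the group $G=\PSL_2(\RR)^d$ acts on $\uhp^d$ and preserves the vector
\[
\vd(z,w)=\bigl(\dist(z_1,w_1),\dots,\dist(z_d,w_d)\bigr).
\]
Every $\ell^p$-norm of this vector is an invariant metric, and $p=2$ gives the Riemannian distance.

Let $\Gm\subset G$ be an irreducible lattice, for instance the Hilbert modular group of a totally real field of degree $d$. We fix $z,w\in\uhp^d$. For a bounded function $F$ with compact support in $[0,\infty)^d$ we put
\begin{equation}
N(F)=\sum_{\gamma\in\Gm}F\bigl(\vd(z,\gamma w)\bigr),\qquad
M(F)=\frac{(2\pi)^d}{\vol(\Gm\backslash\uhp^d)}\int F(t)\prod_j\sinh t_j\,dt .
\end{equation}
If $F$ is the characteristic function of a set $\Omega$, we write $N(\Omega)$ and $M(\Omega)$. The lattice point problem asks for the size of $N(\Omega)-M(\Omega)$. Our subject is the way in which the exponent in this error term depends on~$d$.

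To state the results we need the spectral gap. Write the eigenvalues of the $d$ Laplace operators on a nonconstant joint eigenfunction in $L^2(\Gm\backslash\uhp^d)$ as $\frac14-\tau_j^2$, with $\re\tau_j\ge0$. Let $\hat\tau(\Gm)$ be the supremum of all these $\re\tau_j$. One always has $\hat\tau(\Gm)<\frac12$; see \cite{KS} and the introduction of \cite{BGM}. For congruence groups, among which are all non-cocompact $\Gm$, the bound of \cite{BB} and the Jacquet--Langlands correspondence give $\hat\tau(\Gm)\le\frac7{64}$. We fix a number $\tau_0<\frac12$ and assume throughout that $\hat\tau(\Gm)\le\tau_0$.

Our first result concerns balls.

\begin{thm}\label{thm-ball}
Let $1\le p<\infty$. There is a constant $c=c(\tau_0,p)>0$, independent of $d$, such that for $R\ge1$ and $V=\exp(d^{1-1/p}R)$
\[
\#\bigl\{\gamma\in\Gm:\ \|\vd(z,\gamma w)\|_p\le R\bigr\}
=M\bigl(\{\|t\|_p\le R\}\bigr)+O_{\Gm,z,w,p}\Bigl(V^{\,1-c\,d^{-3/4}}\Bigr).
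\]
\end{thm}

The main term lies between constant multiples of $V$ and $R^dV$. The second result is uniform over all polyhedra with a given number of faces.

\begin{thm}\label{thm-poly}
There is a constant $c=c(\tau_0)>0$, independent of $d$, with the following property. Let $\Omega$ be a subset of $[0,\infty)^d$ defined by at most $m$ linear inequalities, strict or not. Suppose that $V\ge2$ and that $e^{t_1+\dots+t_d}\le V$ on $\Omega$. Then
\[
N(\Omega)=M(\Omega)+O_{\Gm,z,w,m}\Bigl(V^{\,1-c\,d^{-3/4}}\Bigr).
\]
\end{thm}

This covers expanding polyhedra, strips in any direction, and slabs of exponentially small width.

Let us call $\kappa$ the \emph{saving} of an error term $O(V^{1-\kappa})$. For a single upper half plane Selberg obtained the saving $\frac13$; see \cite[Chap.~12]{Iw}. Bruggeman, Grunewald and Miatello \cite{BGM} raised the question of the distribution of the vectors $\vd(z,\gamma z)$ in strips and polyhedra. For cubes and for strips parallel to the axes they proved the saving $1/(d+2)$ when the spectral gap is large enough. The ergodic method of Gorodnik and Nevo \cite{GN} applies to general well rounded families, and in the present setting gives a saving of order $1/d$. For norm balls in simple groups of higher rank the savings in \cite{GNY}, \cite{BL} and \cite{CDK} are likewise at most a constant divided by the dimension of the symmetric space. We know of no earlier saving of larger order for geodesic balls or for general polyhedra.

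Regularity of the boundary alone cannot lead beyond the order $1/d$. Take a Hilbert modular group and $z=w=(i,\dots,i)$. Then $\sum_j2\cosh t_j$ is an integer for every $t=\vd(z,\gamma z)$, since it is the trace of the sum of the squared entries of $\gamma$. The main term for the convex region $\sum_j2\cosh t_j\le X$ is a constant times $(X-2d)^d$, and the count does not change while $X$ moves between consecutive integers. So the saving for this family is at most $1/d$. The proofs of Theorems \ref{thm-ball} and \ref{thm-poly} must therefore use a property that distinguishes $\dist$ from $\cosh\dist$. That property is the large rank of the matrix of Taylor coefficients of $\dist$.

We should state the limits of the results. The constant $c$ is explicit, see \eqref{kappa}, but very small, so the theorems improve on the known exponents only when $d$ is very large. They do not improve Selberg's exponent for $d=1$, and they remain far from square root cancellation. We also do not claim that our exponent is the best one available for boxes parallel to the axes, whose product structure we do not use.

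In the proofs we reduce the count to exponential sums such as $\sum_\gamma\exp\bigl(i\sum_j\beta_j\dist(z_j,\gamma_jw_j)\bigr)$, with frequencies $\beta_j$ up to about $V^\kappa$. Spectral theory loses a power of $\prod_j(1+|\beta_j|)$, which explains the order $1/d$. We use it only when this product is a small power of $V$. When the product is about $V^k$, we cut the segment from $z$ to $\gamma w$ in the middle and obtain a bilinear sum over two pieces of orbits. Vinogradov's method then gives a saving of order $k^{-3}$. Since $k\ll\kappa d$, we are led to $\kappa\asymp d^{-3/4}$.

The model for this is the method of Vinogradov and Korobov for zeta sums \cite[\S8.5]{IK}, from which Richert derived a saving of order $d^{-2/3}$ in the $d$-fold divisor problem; see \cite[Chap.~13]{Iv}. Our points are not integers, and nothing is known about their positions at fine scales. Bourgain, Demeter and Guth \cite{BDG} showed that decoupling requires only separation of the points. We use the two-variable decoupling theorem of Guo and Zhang \cite{GZ}, followed by a form of the double large sieve of Bombieri and Iwaniec \cite{BI}. Factoring group elements to produce multilinear exponential sums is also a basic step in the work of Bourgain and Dyatlov \cite{BD}.

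The main argument is in \S\ref{sect-pf}. It rests on two estimates, which are stated in \S\ref{sect-two} and proved in \S\ref{sect-det} and \S\ref{sect-mv}.

\section{Coordinates for pairs of points}\label{sect-co}

Implicit constants, and exponents denoted by $C$, may depend on $\Gm$ (hence on $d$), $z$, $w$, $p$, $m$ and $\tau_0$. In bounds for derivatives they may also depend on the order of the derivative. For $r\in[0,\infty)^d$ we write $|r|=\sum_jr_j$. The Haar measure on $\PSL_2(\RR)$ is normalized so that it projects to the hyperbolic area.

In the rest of this section we work in one factor. For $r>0$ put
\[
\om=\om(r)=\tanh\frac r2\asymp\min(1,r),\qquad y_r=\frac1{2\sinh(r/2)} .
\]
Let $U=[-\frac14,\frac14]^2$. On $2U$ we define two charts:
\begin{equation}
P_r(\xi)=1+\xi_1+iy_r\sqrt{1+\om\xi_2},\qquad
P'_r(\xi')=\xi'_1+iy_r\sqrt{1+\om\xi'_2}.
\end{equation}
Their centers are at distance $r$. In both charts the area element is
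\begin{equation}\label{area}
\om\sinh(r/2)\,(1+\om\xi_2)^{-3/2}\,d\xi\asymp\om^2e^{r/2}\,d\xi .
\end{equation}
We define $D_r$ and $\Phi_r$ on $U\times U$ by
\begin{equation}\label{DPhi}
\dist(P_r\xi,P'_r\xi')=r+\om D_r,\qquad (r+\om D_r)^p=r^p+p\,r^{p-1}\om\,\Phi_r .
\end{equation}
For $p=1$ the two functions coincide.

\begin{lem}\label{lem-smooth}
The function $D_r(\xi,\xi')$ is real analytic in $(\xi,\xi',\om)$ on a neighborhood of $U\times U\times[0,1]$. Uniformly in $r>0$ we have $\partial_{\xi_1}D_r\asymp1$, and all derivatives of $D_r$ and $\Phi_r$ in $(\xi,\xi')$ are bounded.
\end{lem}

\begin{proof}
Put $v=1+\xi_1-\xi_1'$, $\lambda=\sqrt{1+\om\xi_2}$, $\lambda'=\sqrt{1+\om\xi_2'}$ and $h=\om^2y_r^2=(1-\om^2)/4$. For $u=P_r\xi$ and $u'=P'_r\xi'$, the quantities $f_-=|u-u'|$ and $f_+=\om|u-\overline{u'}|$ satisfy
\[
f_-^2=v^2+h\,\frac{(\xi_2-\xi_2')^2}{(\lambda+\lambda')^2},\qquad
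f_+^2=\om^2v^2+h(\lambda+\lambda')^2 .
\]
They are positive and analytic for $0\le\om\le1$. The usual formulas for the distance give
\begin{equation}\label{dD}
D_r=\frac2\om\log\frac{f_++\om f_-}{(1+\om)\sqrt{\lambda\lambda'}},\qquad
\partial_{\xi_1}D_r=\frac{2v}{f_+f_-}.
\end{equation}
The logarithm vanishes at $\om=0$. This proves the statements on $D_r$.

With $\e=\om/r$ we have
\begin{equation}\label{Phie}
\Phi_r=\frac{(1+\e D_r)^p-1}{p\,\e}.
\end{equation}
The closure of the set of pairs $(\e,\om)$ is a compact arc with end points $(\frac12,0)$ and $(0,1)$. The function $1+\e D_r=\dist(u,u')/r$ is positive, and at the end points it equals $f_-$ and $1$ respectively. Hence it is bounded away from $0$, and the statement on $\Phi_r$ follows.
\end{proof}

Fix a smooth function $\chi\ge0$, supported in the interior of $U$, with $\chi(0)>0$. For $0<\dt\le1$ we transport it to $\uhp$ by
\[
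\chi_{r,\dt}\bigl(P_r(\dt\xi)\bigr)=\chi(\xi),\qquad
\chi'_{r,\dt}\bigl(P'_r(\dt\xi)\bigr)=\chi(\xi),
\]
extended by zero. The integral
\begin{equation}\label{Kdef}
K_{r,\dt}(t)=\int_{\PSL_2(\RR)}\chi_{r,\dt}(g^{-1}u)\,\chi'_{r,\dt}(g^{-1}u')\,dg
\end{equation}
depends only on $t=\dist(u,u')$.

\begin{lem}\label{lem-K}
There is $\e_0\in(0,1)$ such that on $|s|\le\e_0$ the function
\[
s\mapsto\dt^{-3}\om^{-2}K_{r,\dt}(r+\dt\om s)
\]
is $\asymp1$ and has bounded derivatives, uniformly in $r$ and $\dt$.
\end{lem}

\begin{proof}
Geodesic polar coordinates give, for continuous $f$,
\[
2\pi\int_0^\infty f(t)K_{r,\dt}(t)\sinh t\,dt
=\iint\chi_{r,\dt}(u)\chi'_{r,\dt}(u')f\bigl(\dist(u,u')\bigr)\,du\,du' .
\]
By \eqref{area} the right hand side equals
\[
\dt^4\om^4e^r\iint\tilde\chi(\xi,\xi')\,f\bigl(r+\dt\om\,s(\xi,\xi')\bigr)\,d\xi\,d\xi',
\qquad s(\xi,\xi')=\dt^{-1}D_r(\dt\xi,\dt\xi'),
\]
where $\tilde\chi\asymp\chi(\xi)\chi(\xi')$. Both $\tilde\chi$ and $s$ have bounded derivatives, $s(0,0)=0$, and $\partial_{\xi_1}s\asymp1$. We take $s$ as a variable in place of $\xi_1$. The resulting density in $s$ has bounded derivatives and is $\asymp1$ near $0$. It remains to divide by $2\pi\dt\om\sinh(r+\dt\om s)\asymp\dt\om^2e^r$.
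\end{proof}

\section{A priori estimates}\label{sect-ap}

This section contains all the spectral theory that we need. Put
\[
\sigma=\tfrac12\bigl(\tfrac12-\tau_0\bigr).
\]
The spherical function $\varphi_\tau$ on $\uhp$ with eigenvalue $\frac14-\tau^2$ satisfies
\begin{equation}\label{sph}
\varphi_\tau(t)\ll(1+t)e^{(\tau_0-1/2)t}\ll e^{-\sigma t}\qquad\bigl(\tau\in i\RR\cup[0,\tau_0]\bigr).
\end{equation}
On the orthogonal complement of the constants, which includes the continuous spectrum, all $\tau_j$ lie in this range.

\begin{lem}\label{lem-spec}
Let $r\in[0,\infty)^d$ and $Y_j\ge1$. Let $F(t)=\prod_jF_j(t_j)$, where $F_j$ is smooth, supported in $[0,r_j+5]$ and constant on $[0,1/Y_j]$, and $F_j^{(l)}\ll Y_j^l$ for $0\le l\le4$. Then
\[
N(F)-M(F)\ll e^{(1-\sigma)|r|}\prod_jY_j^4 .
\]
\end{lem}

\begin{proof}
View $F_j$ as a radial function on $\uhp$, with Selberg transform $h_j$. The radial Laplace operator is $\Delta=-\partial_t^2-\coth t\,\partial_t$, so $(1+\Delta)^2F_j\ll Y_j^4$. Integration against $\varphi_\tau$ and \eqref{sph} give
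\[
h_j(\tau)\ll Y_j^4\,e^{(1-\sigma)r_j}(1+|\tau|)^{-4}.
\]
The spectral expansion of $N(F)$ converges pointwise \cite[Theorem 4.1]{BGM}, and the constant function contributes $M(F)$. By \cite[Theorem 4.2]{BGM}, the spectral measure at the point $z$ gives mass $O(\prod_jX_j^2)$ to the set where $|\tau_j|<X_j$ for all $j$, whenever all $X_j\ge1$. The same holds at $w$. The lemma follows by dyadic decomposition and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{lem-box}
Let $r\in[0,\infty)^d$, $0<\ell_j\le1$ and $\Omega=\{t\in[0,\infty)^d:|t_j-r_j|\le\ell_j\text{ for all }j\}$. Then
\[
N(\Omega)+M(\Omega)\ll e^{|r|}\prod_j\ell_j+e^{(1-\sigma/5)|r|}.
\]
\end{lem}

\begin{proof}
After enlarging the $\ell_j$ we may assume that $\prod_j\ell_j\ge e^{-\sigma|r|/5}$. We apply Lemma \ref{lem-spec} with $Y_j=1/\ell_j$ to a smooth majorant. We take $F_j$ supported in $|t_j-r_j|\le2\ell_j$ if $r_j>3\ell_j$. Otherwise we take it equal to $1$ on $[0,4\ell_j]$ and supported in $[0,5\ell_j]$.
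\end{proof}

The next lemma says that a small box in our charts rarely contains too many points of a translated orbit. It is a mean ergodic estimate of the type used in \cite{GN}.

\begin{lem}\label{lem-var}
Let $r\in(0,\infty)^d$, and let $Q_j\subset U$ be squares of side $\ell_j$. Put $\mathcal E=\prod_jP_{r_j}(Q_j)$ and $n(g)=\#\{\gamma\in\Gm:g^{-1}\gamma z\in\mathcal E\}$. There is a constant $C_1$ such that
\[
\bigl\|\max(0,\,n-C_1\vol\mathcal E)\bigr\|_{L^2(\Gm\backslash G)}
\ll\vol(\mathcal E)\,e^{-\sigma|r|/4}\prod_j\bigl(\ell_j\om(r_j)\bigr)^{-2}.
\]
The same holds with $P'$ and $w$ in place of $P$ and $z$.
\end{lem}

\begin{proof}
Let $\mathcal E^+$ be the set obtained by doubling the squares $Q_j$ about their centers. Let $\e_j$ be a sufficiently small constant multiple of $\ell_j\om(r_j)$. Since $y_r\om(r)\le1$, the set $\mathcal E^+$ contains the polydisk with radii $\e_j$ around each point of $\mathcal E$. By \eqref{area},
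\[
\vol\mathcal E^+\asymp\vol\mathcal E\asymp e^{|r|/2}\prod_j\e_j^2 .
\]

Let $\psi$ be the sum of the $\Gm$-translates of the characteristic function of the polydisk with these radii around $z$, divided by the volume of the polydisk. Then $\psi$ has integral $1$ over $\Gm\backslash\uhp^d$, and
\[
\|\psi\|_2^2\le\|\psi\|_\infty\ll\prod_j\e_j^{-2},\qquad n(g)\le\int_{\mathcal E^+}\psi(gu)\,du .
\]
The mean value of $\psi$ contributes at most $C_1\vol\mathcal E$ to this integral. Let $\psi_0$ be the remaining part of $\psi$.

The operator that averages over products of circles with radii $t_j$ acts on the spectrum by $\prod_j\varphi_{\tau_j}(t_j)$. So \eqref{sph} gives
\[
\int_{\Gm\backslash G}\psi_0(gu)\psi_0(gu')\,dg\ll e^{-\sigma|\vd(u,u')|}\prod_j\e_j^{-2}.
\]
Among the subsets of $\uhp$ of given area $X$, the integral of $e^{-\sigma\dist(u_j,\cdot)}$ is largest for a disk around $u_j$, where it is $O(X^{1-\sigma})$. Hence the $L^2$-norm of $g\mapsto\int_{\mathcal E^+}\psi_0(gu)\,du$ is
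\[
\ll(\vol\mathcal E)^{1-\sigma/2}\prod_j\e_j^{-1}
\ll\vol(\mathcal E)\,e^{-\sigma|r|/4}\prod_j\e_j^{-1-\sigma}.\qedhere
\]
\end{proof}

\section{Bilinear forms and Taylor determinants}\label{sect-two}

Here we state the two estimates that replace spectral theory at high frequencies.

\subsection{The bilinear estimate}
Let $A$, $k$ and $k_1,\dots,k_d$ be positive integers with $k_j\le k$, and let $T_j\ge2$. We put
\begin{equation}\label{scales}
\rho_j=T_j^{-1/k_j},\qquad\dt_j=T_j^{-1/(Ak_j)},\qquad q=2(Ak)^3 .
\end{equation}
We call a positive measure $\mu$ on $U^d$ \emph{well spread} if $\mu(Q)\ll\prod_j\rho_j^2$ for every product $Q$ of squares with sides $\rho_1,\dots,\rho_d$. Such a measure has bounded total mass. Nothing is assumed about its behavior inside the sets $Q$.

For each $j$ let $\phi_j$ be a smooth real function on $U\times U$ whose derivatives of each order $l\ge1$ are $O(T_j\dt_j^l)$. Let $B_j$ be the matrix of the coefficients of $\xi^\alpha\xi'^{\alpha'}$ in its Taylor series at the origin, with $1\le|\alpha|,|\alpha'|\le Ak_j$. Let $\Delta_j$ be the maximum of $1$ and the absolute values of all minors of $B_j$.

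\begin{prop}\label{prop-bil}
Let $\mu$ and $\nu$ be well spread. Let $W$ be a smooth function with bounded derivatives, supported in the interior of $U^d\times U^d$. Then
\[
\iint W(\xi,\xi')\exp\Bigl(i\sum_j\phi_j(\xi^{(j)},\xi'^{(j)})\Bigr)\,d\mu(\xi)\,d\nu(\xi')
\ll_{A,k}\prod_j\bigl(T_j^{2k_j^2}/\Delta_j\bigr)^{1/q^2}.
\]
Here $\xi^{(j)}\in U$ is the $j$-th component of $\xi$.
\end{prop}

\subsection{Minors for the distance function}
To profit from Proposition \ref{prop-bil} we need minors whose order is a large multiple of $k_j^2$. For integers $I,J\ge1$ we put $H=2I+J$ and
\[
\mathcal A=\{(l-2i,\,i):\ 0\le i<I,\ \ 2I\le l<2I+J\}.
\]
This set has $IJ$ elements $\alpha$, all with $\alpha_1\ge1$ and $|\alpha|\le H$. We define
\[
\mathcal D(r)=\det\Bigl(\partial_\xi^\alpha\partial_{\xi'}^{\alpha'}\Phi_r(0,0)\Bigr)_{\alpha,\alpha'\in\mathcal A}.
\]

\begin{prop}\label{prop-det}
The following holds, with $Z$, $r_*$ and all constants depending only on $I$, $J$ and $p$.
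\begin{enumerate}
\item[a)] Let $p=1$. There is a finite set $Z\subset[0,\infty)$ such that, if $0<\dt\le1$ and $|r-r_0|\ge\dt$ for all $r_0\in Z$, then
\[
|\mathcal D(r)|\gg\bigl(\dt^{8H}e^{-(I-1)r}\bigr)^{IJ}.
\]
\item[b)] Let $p>1$. There is $r_*$ such that $|\mathcal D(r)|\gg r^{-C}e^{-IJ(I-1)r}$ for $r\ge r_*$.
\end{enumerate}
\end{prop}

\section{Proof of the lattice point theorems}\label{sect-pf}

\subsection{The constants and the exponential sum}
Let $p'$ be the exponent conjugate to $p$. We fix
\begin{equation}\label{kappa}
\begin{gathered}
a=\frac\sigma{200},\qquad b=\Bigl\lceil\frac{48}a\Bigr\rceil,\qquad A=40(b+2),\\
c_0=\min\Bigl(\frac a{3A^{3/2}},\ \sqrt{\frac a{48p'}}\Bigr),\qquad\kappa=c_0\,d^{-3/4}.
\end{gathered}
\end{equation}
For $p=1$ the second entry of the minimum is omitted. Of these numbers only $\kappa$ depends on $d$, and $\kappa\le a$. We shall prove Theorems \ref{thm-ball} and \ref{thm-poly} with $c=c_0/2$.

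For $r\in(0,\infty)^d$ we write $\om_j=\om(r_j)$, so that $\om_j\le r_j/2$. A smooth function $\Psi(t)=\prod_j\Psi_j(t_j)$ is \emph{adapted to $r$} if $\Psi_j$ is supported in $|t_j-r_j|\le\om_j$ and $\Psi_j^{(l)}\ll\om_j^{-l}$ for all $l\ge0$.

\begin{thm}\label{thm-exp}
Let $L\ge1$ and $d^{1-1/p}\|r\|_p\le L$. Let $\Psi$ be adapted to $r$, and let $\beta_j$ be real numbers with $|\beta_j|\le e^{3\kappa L}$. Then the function $F(t)=\Psi(t)\exp\bigl(i\sum_j\beta_jt_j^p\bigr)$ satisfies
\[
N(F)-M(F)\ll L^Ce^{(1-\kappa)L}.
\]
\end{thm}

The proof occupies \S\S\ref{ss-low}--\ref{ss-sum}. We may assume that $L$ is large. By H\"older's inequality $|r|\le L$. Table \ref{tab} lists the parameters.

\begin{table}[ht]
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|l|}\hline
$r_j,\ \om_j$&position and width of the weight in the $j$-th factor\\
$T_j$&variation of the phase in the $j$-th factor\\
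$S$&$\sum_j\log T_j$\\
$k$&$\lfloor S/(2aL)\rfloor$\\
$k_j\le k$&degree parameter of the $j$-th factor, see \eqref{kj}\\
$\dt_j$&size of the charts, see \eqref{scales}\\
$\rho_j$&relative scale at which the orbit is well spread\\
$q$&exponent in H\"older's inequality\\ \hline
\end{tabular}
\medskip
\caption{The parameters in the proof of Theorem \ref{thm-exp}.}\label{tab}
\end{table}

\subsection{Small boxes and low frequencies}\label{ss-low}
If $e^{|r|}\prod_j\om_j\le e^{(1-\kappa)L}$, the theorem follows from Lemma \ref{lem-box}. So we assume
\begin{equation}\label{large}
|r|\ge(1-\kappa)L,\qquad\prod_j\om_j\ge e^{-\kappa L}.
\end{equation}
We put
\[
T_j=2+|\beta_j|\,r_j^{p-1}\om_j\le e^{4\kappa L},\qquad S=\sum_j\log T_j .
\]
If $S\le2aL$, we apply Lemma \ref{lem-spec} with $Y_j=T_j/\om_j$. It gives the error term $e^{(1-\sigma+8a+4\kappa)L}$, which is small enough.

From now on $S>2aL$. An integration by parts in each variable with $T_j\ge3$ gives $M(F)\ll e^{L-S}\le e^{(1-\kappa)L}$. It remains to estimate $N(F)$.

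\subsection{Choice of the degrees}
We take
\begin{equation}\label{kj}
k=\Bigl\lfloor\frac S{2aL}\Bigr\rfloor,\qquad
k_j=\min\Bigl(k,\ \Bigl\lceil\frac{\log T_j}{a\,r_j}\Bigr\rceil\Bigr),
\end{equation}
and define $\rho_j$, $\dt_j$ and $q$ by \eqref{scales}. Then $2akL\le S\le4akL$ and
\begin{equation}\label{kbound}
1\le k\le2\kappa d/a .
\end{equation}
In particular, constants that depend on $k$ are admissible.

If $k_j<k$, then $\log T_j\le ak_jr_j$. This has two consequences:
\begin{gather}
\sum_j\log(1/\rho_j)\le S/k+aL\le5aL,\label{entropy}\\
\sum_jk_j^2\log T_j\ge k^2\sum_{j:\,k_j=k}\log T_j\ge k^2(S-akL)\ge ak^3L .\label{gain}
\end{gather}
Moreover, for all $j$,
\begin{equation}\label{kr}
a(k_j-1)r_j\le\log T_j .
\end{equation}

\subsection{Passage to bilinear forms}
With a partition of unity we split $\Psi_j$ into $O(1/\dt_j)$ pieces. Their centers $r_j'$ lie in $[r_j-\om_j,r_j+\om_j]$ and have spacing $\asymp\dt_j\om_j$. The piece with center $r'_j$ is supported in $|t_j-r_j'|\le\e_0\dt_j\om(r_j')$, and its $l$-th derivative is $O((\dt_j\om_j)^{-l})$. We have $r_j'\asymp r_j$, $e^{r'_j}\asymp e^{r_j}$ and $\om(r_j')\asymp\om_j$. This gives a decomposition $F=\sum_{r'}F_{r'}$.

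Fix $r'$. Let $\chi_*$, $\chi'_*$ and $K$ be the products over $j$ of the functions $\chi_{r_j',\dt_j}$, $\chi'_{r_j',\dt_j}$ and $K_{r_j',\dt_j}$. Unfolding and \eqref{Kdef} give the identity
\begin{equation}\label{unfold}
N(F_{r'})=\int_{\Gm\backslash G}\sum_{\gamma_1,\gamma_2\in\Gm}
\chi_*(g^{-1}\gamma_1z)\,\chi'_*(g^{-1}\gamma_2w)\,
\frac{F_{r'}}K\bigl(\vd(\gamma_1z,\gamma_2w)\bigr)\,dg .
\end{equation}

Put $V_0=\prod_j\dt_j^2\om_j^2e^{r_j/2}$. We define a measure $\mu_g$ on $U^d$ as follows. For each $\gamma$ such that $g^{-1}\gamma z$ has the form $\bigl(P_{r_j'}(\dt_j\xi^{(j)})\bigr)_j$ with $\xi\in U^d$, we place the mass $1/V_0$ at $\xi$. We define $\nu_g$ in the same way with $w$ and $P'$. By \eqref{DPhi} and Lemma \ref{lem-K}, the identity \eqref{unfold} takes the form
\begin{equation}\label{bil}
N(F_{r'})=\prod_j\bigl(\dt_j\om_j^2e^{r_j}\bigr)
\int_{\Gm\backslash G}\iint W\exp\Bigl(i\sum_j\phi_j\Bigr)\,d\mu_g\,d\nu_g\,dg .
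\end{equation}
Here $W$ is as in Proposition \ref{prop-bil}, and
\begin{equation}\label{phij}
\phi_j(\xi,\xi')=p\,\beta_j\,(r_j')^{p-1}\om(r'_j)\,\Phi_{r_j'}(\dt_j\xi,\dt_j\xi').
\end{equation}
By Lemma \ref{lem-smooth} these phases satisfy the hypotheses of that proposition.

Divide $U^d$ into congruent cells $Q$, each a product of squares with sides $\asymp\rho_j$. Let $|Q|$ be the Lebesgue measure of a cell. We apply Lemma \ref{lem-var} with $\ell_j\asymp\rho_j\dt_j\ge\rho_j^2$. By \eqref{large} and \eqref{entropy} there is a constant $C_2$ such that
\[
\bigl\|\max(0,\,\mu_g(Q)-C_2|Q|)\bigr\|_{L^2(\Gm\backslash G)}
\ll|Q|\,e^{(-\sigma/4+20a+3\kappa)L}\le|Q|\,e^{-\sigma L/8}.
\]
Summing over $Q$, we see that the total mass of $\mu_g$ is bounded in $L^2(\Gm\backslash G)$. On a cell with $\mu_g(Q)>2C_2|Q|$ we have $\mu_g(Q)\le2(\mu_g(Q)-C_2|Q|)$. So the total mass of these cells is $O(e^{-\sigma L/8})$ in $L^2(\Gm\backslash G)$. The same statements hold for $\nu_g$.

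We remove these cells from $\mu_g$ and $\nu_g$. By the Cauchy--Schwarz inequality this changes the triple integral in \eqref{bil} by $O(e^{-\sigma L/8})$. The remaining measures are well spread, uniformly in $g$. Thus Proposition \ref{prop-bil} gives
\begin{equation}\label{piece}
N(F_{r'})\ll\prod_j\bigl(\dt_j\om_j^2e^{r_j}\bigr)
\Bigl(e^{-\sigma L/8}+\prod_j\bigl(T_j^{2k_j^2}/\Delta_j\bigr)^{1/q^2}\Bigr).
\end{equation}

\subsection{Sum over the pieces}\label{ss-sum}
The first term in \eqref{piece} contributes $O(e^{(1-\sigma/8)L})$ to $N(F)$, which is acceptable. For the second term we use Proposition \ref{prop-det} in the $j$-th factor with
\[
I=\lceil ak_j/8\rceil,\qquad J=bk_j .
\]
Then $IJ\ge6k_j^2$ and $H\le(b+2)k_j\le Ak_j$. Also $I-1\le a(k_j-1)/4$, because $I=1$ when $k_j=1$. By \eqref{scales} and \eqref{kr},
\[
\dt_j^{10H}\ge T_j^{-1/4},\qquad e^{-(I-1)r_j}\ge T_j^{-1/4}.
\]

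For $p=1$ we call the center $r_j'$ \emph{good} if its distance to $Z$ is at least $\dt_j$. For $p>1$ we call it good if $r_j'\ge r_*$, where we take the largest $r_*$ for the finitely many pairs $(I,J)$ that can occur. If $r_j'$ is good and $T_j\ge3$, then the minor of $B_j$ indexed by $\mathcal A$ shows, in view of \eqref{phij}, that
\[
\Delta_j\gg L^{-C}\bigl(T_j\,\dt_j^{2H}\cdot\dt_j^{8H}e^{-(I-1)r_j}\bigr)^{IJ}
\ge L^{-C}T_j^{IJ/2}\ge L^{-C}T_j^{3k_j^2}.
\]
For $T_j<3$ the final bound is trivial. For the centers that are not good we use $\Delta_j\ge1$.

The sum over $r'$ of the second term in \eqref{piece} is the product of the sums
\[
\Sigma_j=\dt_j\om_j^2e^{r_j}\sum_{r_j'}\bigl(T_j^{2k_j^2}/\Delta_j\bigr)^{1/q^2}.
\]
We claim that there is a set $E$ of indices with
\begin{equation}\label{Esum}
\sum_{j\in E}\log T_j\le\frac{aL}6,\qquad
\Sigma_j\ll L^Ce^{r_j}\cdot
\begin{cases}
T_j^{-k_j^2/q^2}&\text{if }j\notin E,\\
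T_j^{2k_j^2/q^2}&\text{if }j\in E.
\end{cases}
\end{equation}

For $p=1$ we take $E=\emptyset$. All but $O(1/\om_j)$ of the centers are good. The others contribute $O(e^{r_j}\dt_jT_j^{2k_j^2/q^2})$. This suffices, since $3k_j^2/q^2\le1/(Ak_j)$.

For $p>1$ we take $E=\{j:r_j\le r_*+1\}$. Outside $E$ all centers are good. By \eqref{large} and H\"older's inequality,
\[
(1-\kappa)L\le O(1)+\Bigl(1-\frac{\#E}d\Bigr)^{1/p'}L\le O(1)+\Bigl(1-\frac{\#E}{dp'}\Bigr)L .
\]
Hence $\#E\le2p'\kappa d$ for large $L$, and $\sum_{j\in E}\log T_j\le8p'\kappa^2dL\le aL/6$. This proves \eqref{Esum}.

Together with \eqref{gain} we obtain
\[
\prod_j\Sigma_j\ll L^C\exp\Bigl(L-\frac{ak^3L-\frac12ak^2L}{q^2}\Bigr)
\le L^C\exp\Bigl(L-\frac{aL}{8A^6k^3}\Bigr).
\]
Finally, \eqref{kbound} and \eqref{kappa} give
\[
\frac a{8A^6k^3}\ge\frac{a^4}{64A^6\kappa^3d^3}=\frac{a^4}{64A^6c_0^4}\,\kappa\ge\kappa .
\]
This completes the proof of Theorem \ref{thm-exp}.

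\subsection{Sharp boundaries}
We prove Theorems \ref{thm-ball} and \ref{thm-poly} together. Put $L=\log V$, which we may assume to be large. The region $\Omega$ is given by conditions $g_i(t)\le0$ or $g_i(t)<0$, with $1\le i\le m$. For a polyhedron we take $p=1$ and affine functions $g_i$ with gradient of length $1$. For a ball we take $m=1$ and $g_1(t)=\sum_jt_j^p-R^p$. In both cases $d^{1-1/p}\|t\|_p\le L$ on $\Omega$.

On $(0,\infty)$ take a smooth partition of unity with small constant mesh in the coordinate $2\log\sinh(t/2)$, whose derivative is $1/\om(t)$. The products form a partition of unity on $(0,\infty)^d$ by non-negative functions $\Psi$, each adapted to some $r$.

The part of $\Omega$ where some $t_j\le2e^{-L}$ is covered by $O(L^d)$ boxes as in Lemma \ref{lem-box}, each with one side $\ell_j=2e^{-L}$. It contributes $O(L^de^{(1-\sigma/5)L})$ to $N(\Omega)$ and $M(\Omega)$. We may therefore discard all $\Psi$ with some $r_j<e^{-L}$. There remain $O(L^d)$ functions $\Psi$ whose support meets $\Omega$, and each of them has $d^{1-1/p}\|r\|_p\le L+d$. We fix one.

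Put $\e=e^{-\kappa L}$. The values of $g_i$ on the support of $\Psi$ lie in an interval of length $O(L^p)$. On this interval we majorize the characteristic function of $(-\infty,0]$ by a function $\theta_i^+$, and minorize that of $(-\infty,0)$ by a function $\theta_i^-$. We take for $\theta_i^\pm$ a step smoothed at scale $\e$, multiplied by a cutoff that is smooth at scale $1$. These functions have values in $[0,1]$, differ only on $[-\e,\e]$, and satisfy
\[
\widehat{\theta_i^\pm}(x)\ll L^p(1+|x|)^{-1}(1+\e|x|)^{-2}.
\]

The functions $F^\pm=\Psi\prod_i\theta_i^\pm(g_i)$ satisfy $F^-\le\Psi\mathbf 1_\Omega\le F^+$. If $|g_i|\le\e$ somewhere on the box that carries $\Psi$, then one partial derivative of $g_i$ has absolute value $\gg1$ on all of that box. Therefore $M(F^+-F^-)\ll\e\,e^L$.

Now we insert the Fourier integrals of the $\theta_i^\pm$. Their transforms have $L^1$-norm $O(L^{p+1})$. By Lemma \ref{lem-box}, the range where some frequency exceeds $\e^{-2}$ contributes $O(L^C\e^2e^L)$ to $N(F^\pm)$ and $M(F^\pm)$. In the remaining range Theorem \ref{thm-exp} applies, with $L+d$ in place of $L$ and with $|\beta_j|\le m\e^{-2}$. Thus $N(F^\pm)-M(F^\pm)\ll L^Ce^{(1-\kappa)L}$. Summation over $\Psi$ gives
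\[
N(\Omega)-M(\Omega)\ll L^Ce^{(1-\kappa)L}\ll V^{1-\kappa/2},
\]
which proves both theorems.

\section{Estimates of Taylor determinants}\label{sect-det}

In this section we prove Proposition \ref{prop-det}. We again work in one factor.

\subsection{The limit at the boundary}
Consider the points $x+i\sqrt\eta$ and $x'+i\sqrt{\eta'}$, and put $v=x-x'$. Their distance $t$ satisfies $\cosh t=(v^2+\eta+\eta')/(2\sqrt{\eta\eta'})$. Hence
\[
\partial_vt=2v\,\bigl(v^4+2v^2(\eta+\eta')+(\eta-\eta')^2\bigr)^{-1/2}.
\]
This function is analytic near $(v,\eta,\eta')=(1,0,0)$. So for $\alpha,\alpha'\in\mathcal A$ the derivative
\[
\partial_x^{\alpha_1}\partial_\eta^{\alpha_2}\partial_{x'}^{\alpha_1'}\partial_{\eta'}^{\alpha_2'}\,t
\]
has a limit $c_{\alpha\alpha'}$ at that point.

\begin{lem}\label{lem-lim}
The matrix $(c_{\alpha\alpha'})$ is invertible.
\end{lem}

\begin{proof}
The generating series
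\[
\bigl((1-X-Y)^2-4XY\bigr)^{-1/2}=\sum_{i,i'\ge0}\binom{i+i'}i^2X^iY^{i'}
\]
gives
\[
\partial_vt=2\sum_{i,i'\ge0}(-1)^{i+i'}\binom{i+i'}i^2\eta^i\eta'^{\,i'}v^{-1-2i-2i'}.
\]
For $\alpha=(l-2i,i)$ and $\alpha'=(l'-2i',i')$ it follows that
\[
c_{\alpha\alpha'}=-2\,\frac{(-1)^{l+i}}{i!}\cdot\frac{(-1)^{i'}}{i'!}\cdot(l+l'-1)!\cdot\binom{2i+2i'}{i+i'}^{-1}.
\]
Up to nonzero factors in the rows and columns, this is the Kronecker product of two Hankel matrices. The first one has the entries $(l+l'-1)!=\int_0^\infty s^ls^{l'}e^{-s}\,ds/s$, and is positive definite.

For the second one we use $\binom{2n}n^{-1}=4^{-n}(1)_n/(\frac12)_n$, where $(x)_n=x(x+1)\cdots(x+n-1)$. Suppose that it is singular. Then there are numbers $c_0',\dots,c_{I-1}'$, not all zero, such that the rational function
\[
f(x)=\sum_{i'=0}^{I-1}c'_{i'}\frac{(x+1)_{i'}}{(x+\frac12)_{i'}}
\]
vanishes at $x=0,\dots,I-1$. Since $(x+\frac12)_{I-1}f(x)$ is a polynomial of degree less than $I$, we get $f=0$. Let $i'$ be the largest index with $c'_{i'}\ne0$. If $i'\ge1$, then $f$ has a pole at $\frac12-i'$. If $i'=0$, then $f$ is a nonzero constant. Both are impossible.
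\end{proof}

\subsection{Lower bounds}
First let $p=1$. In our charts $\eta=y_r^2(1+\om\xi_2)$, so $\partial_{\xi_2}=\om y_r^2\,\partial_\eta$. The second coordinates of the elements of $\mathcal A$ have sum $n_0/2$, where $n_0=IJ(I-1)$. As $r\to\infty$ we have $y_r^2\sim e^{-r}$ and $1-\om\sim2e^{-r}$. Therefore Lemma \ref{lem-lim} gives
\begin{equation}\label{order}
\mathcal D(r)\sim\det(c_{\alpha\alpha'})\,e^{-n_0r}\qquad(r\to\infty).
\end{equation}

In the notation of \eqref{dD} we have
\[
(f_+f_-)^2=\om^2v^4+2hv^2(2+\om\xi_2+\om\xi_2')+h^2(\xi_2-\xi_2')^2 .
\]
This polynomial has degree at most $4$ in $\om$, and it equals $\om^2+4h=1$ at $\xi=\xi'=0$. So every Taylor coefficient of order $l$ of $\partial_{\xi_1}D_r$ is a polynomial in $\om$ of degree at most $4l$. It follows that $\mathcal D$ is a polynomial in $\om$ of degree at most $8H\cdot IJ$.

By \eqref{order} this polynomial is not zero, and it vanishes to order exactly $n_0$ at $\om=1$. Let $Z$ be the set of $r\ge0$ for which $\om(r)$ is a zero. Each of these zeros has multiplicity at most $8H\cdot IJ$. This proves part a) for bounded $r$, and \eqref{order} proves it for large $r$.

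Now let $p>1$. By \eqref{Phie}, the determinant is the value at $\e=\om/r$ of a function of $(\e,\om)$ that is analytic near $(0,1)$. We write this function as
\[
\sum_{n\ge0}\mathcal D_n(\e)\,(1-\om)^n .
\]
At $\e=0$ it is the polynomial just considered, so $\mathcal D_{n_0}(0)\ne0$. Let $n_1\le n_0$ be the least index for which $\mathcal D_{n_1}$ is not identically zero. Then $|\mathcal D_{n_1}(\e)|\gg\e^C$ for small $\e>0$, and the later terms of the series add up to $O((1-\om)^{n_1+1})$. Since $\e\sim1/r$, whereas $1-\om$ is exponentially small, the term with $n=n_1$ dominates for large $r$. This proves part b).

\section{Mean values}\label{sect-mv}

It remains to prove Proposition \ref{prop-bil}. The constants in this section may depend on $A$ and $k$.

\subsection{Decoupling}
For $l\ge1$ and $\xi\in U$ put $X_l(\xi)=(\xi^\alpha)_{1\le|\alpha|\le l}$. The sum of the degrees of these monomials is $e_l=l(l+1)(l+2)/3$. We use the following case of \cite[Theorem 1.2]{GZ}, in the form with Fourier supports given in \cite[Theorem 1.1]{GZK}.

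\begin{thm}[Guo--Zhang]\label{thm-dec}
Let $q\ge e_l$ and $\e>0$. Divide $U$ into dyadic squares $Q$ of side $\lambda$. If the Fourier transform of $f_Q$ is supported within distance $O(\lambda^l)$ of $X_l(Q)$, then
\[
\Bigl\|\sum_Qf_Q\Bigr\|_q^q\ll_{l,q,\e}\lambda^{-2(q-1)+e_l-\e}\sum_Q\|f_Q\|_q^q .
\]
\end{thm}

We need a version in which all monomials are measured with the same precision $1/T$. We obtain it by lowering the degree step by step.

\begin{lem}\label{lem-dec}
Let $T\ge2$, $1\le k'\le k$ and $q=2(Ak)^3$. Let $n$ be the number of components of $X_{Ak'}$. Divide $U$ into dyadic squares $Q$ of side $\rho\asymp T^{-1/k'}$. If the Fourier transform of $f_Q$ is supported within distance $O(1/T)$ of $X_{Ak'}(Q)$, then
\[
\Bigl\|\sum_Qf_Q\Bigr\|_q^q\ll\rho^{-2(q-1)}\,T^{k'^2-n}\sum_Q\|f_Q\|_q^q .
\]
\end{lem}

\begin{proof}
Choose dyadic lengths $\rho=\lambda_{k'}\le\dots\le\lambda_{Ak'+1}=\frac12$ with $\lambda_l\asymp T^{-1/l}$ for $l\le Ak'$. For $l=Ak',\dots,k'$ in turn we pass from squares of side $\lambda_{l+1}$ to squares of side $\lambda_l$. Note that $q\ge e_l$ for all these $l$.

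In the step with index $l$ we fix the variables dual to the monomials of degree greater than $l$. The Fourier supports then lie within $O(1/T)$ of the image of $X_l$. Rescaling a square of side $\lambda_{l+1}$ to $U$ transforms $X_l$ by an affine map whose linear part has norm $O(\lambda_{l+1}^{-l})$. This turns the distance $O(1/T)$ into $O((\lambda_l/\lambda_{l+1})^l)$. So Theorem \ref{thm-dec} applies with $\lambda\asymp\lambda_l/\lambda_{l+1}$. We then integrate over the variables that were fixed.

The product of the resulting constants is $O(\rho^{-2(q-1)-\e})$ times
\[
\prod_{l=k'}^{Ak'}\Bigl(\frac{\lambda_l}{\lambda_{l+1}}\Bigr)^{e_l}
\asymp\prod_{1\le|\alpha|\le Ak'}\lambda_{\max(k',|\alpha|)}^{|\alpha|}.
\]
Each $\alpha$ with $|\alpha|\ge k'$ contributes a factor $\asymp1/T$. There are at most $k'^2-1$ other $\alpha$, and their factors are at most $1$. Taking $\e=1$ gives the lemma.
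\end{proof}

We return to the situation of \S\ref{sect-two}. For $\xi\in U^d$ put
\[
X(\xi)=\bigl(X_{Ak_j}(\xi^{(j)})\bigr)_j\in\prod_j\RR^{n_j}.
\]
For a measure $\mu$ on $U^d$, let $\mu^*$ be the image of the $q$-fold product of $\mu$ under the map
\[
(\zeta_1,\dots,\zeta_q)\mapsto\sum_{i=1}^q(-1)^iX(\zeta_i).
\]
The measure $\mu^*$ has bounded support. By a \emph{small box} we mean a product over $j$ of cubes of side $1/T_j$ in $\RR^{n_j}$. We write $\mathcal L=\prod_jT_j^{k_j^2}$.

\begin{lem}\label{lem-mv}
If $\mu$ is well spread, then $\mu^*(\mathcal B)\ll\mathcal L\,\vol\mathcal B$ for every small box $\mathcal B$.
\end{lem}

\begin{proof}
Let $\psi(x)=\prod_j\psi_j(x_j/T_j)$, where $\psi_j$ is a fixed Schwartz function on $\RR^{n_j}$ with compactly supported Fourier transform and with $|\psi_j|\ge1$ on the unit ball. Divide $U^d$ into disjoint cells $Q$, each a product of dyadic squares with sides $\asymp\rho_j$. Put
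\[
f_Q(x)=\psi(x)\int_Qe^{i\langle x,X(\xi)\rangle}\,d\mu(\xi).
\]
The characteristic function of $\mathcal B$ has a majorant whose Fourier transform is $O(\vol\mathcal B)$ and is supported where $|x_j|\le T_j$ for all $j$. Hence
\[
\mu^*(\mathcal B)\ll\vol(\mathcal B)\,\Bigl\|\sum_Qf_Q\Bigr\|_q^q .
\]
We apply Lemma \ref{lem-dec} in each group of variables $x_j$, keeping the others fixed. The number of cells is $O(\prod_j\rho_j^{-2})$, and $\|f_Q\|_q^q\ll\prod_j\rho_j^{2q}T_j^{n_j}$. So
\[
\Bigl\|\sum_Qf_Q\Bigr\|_q^q\ll\prod_j\rho_j^{-2(q-1)}T_j^{k_j^2-n_j}\cdot\rho_j^{-2}\cdot\rho_j^{2q}T_j^{n_j}=\mathcal L .\qedhere
\]
\end{proof}

\subsection{Proof of the bilinear estimate}
Subtract from $\phi_j$ all its Taylor terms $\xi^\alpha\xi'^{\alpha'}$ with $0\le|\alpha|,|\alpha'|\le Ak_j$. Since $T_j\dt_j^{Ak_j}=1$, the remainder has bounded derivatives. We absorb its exponential into $W$. The new amplitude has a Fourier series on $U^d\times U^d$ whose coefficients have bounded absolute sum. It therefore suffices to estimate
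\[
\Lambda=\iint u(\xi)\,u'(\xi')\,e^{i\langle X(\xi),\,BX(\xi')\rangle}\,d\mu(\xi)\,d\nu(\xi'),
\]
where $|u|,|u'|\le1$ and $B$ is the block diagonal matrix with blocks $B_j$. We have $\|B_j\|\ll T_j$.

Put $f(x)=\int e^{i\langle x,BX(\xi')\rangle}d\nu(\xi')$. We apply H\"older's inequality in $\xi'$ and expand the $q$-th power. This gives $|\Lambda|^q\ll\int|f|\,d\mu^*$. A second application gives
\begin{equation}\label{holder}
|\Lambda|^{q^2}\ll\int\Xi\,d\mu^*,\qquad
\Xi(x)=|f(x)|^q=\int e^{i\langle x,By\rangle}\,d\nu^*(y).
\end{equation}

The function $\Xi$ is non-negative, and its frequencies in the $j$-th group of variables are $O(T_j)$. Hence $\Xi=\Xi*\Theta$ for an even Schwartz function $\Theta$ of integral $1$, scaled to the size of a small box. By Lemma \ref{lem-mv}, the function $\mu^**|\Theta|$ is $O_l(\mathcal L(1+|x|)^{-l})$ for every $l$. So
\[
\int\Xi\,d\mu^*\ll\mathcal L\,\sup_{x_0}\int_{|x-x_0|\le1}\Xi(x)\,dx .
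\]
We majorize the unit ball by a non-negative function whose Fourier transform is supported in the unit ball. Then the formula for $\Xi$ in \eqref{holder} shows that the last integral is $O\bigl(\nu^*\{y:|By|\le1\}\bigr)$.

Tile the space with small boxes. Since $\|B_j\|\ll T_j$, the boxes that meet both the support of $\nu^*$ and the set $|By|\le1$ lie in a set of the form $\{y:|y|\ll1,\ |By|\ll1\}$. Its volume is $O\bigl(\prod_s\max(1,s)^{-1}\bigr)$, where $s$ runs over the singular values of $B$. A minor of order $l$ of a matrix is bounded in absolute value by the product of the $l$ largest singular values. Hence this volume is $O(\prod_j\Delta_j^{-1})$. Lemma \ref{lem-mv}, now applied to $\nu$, gives
\[
|\Lambda|^{q^2}\ll\mathcal L^2\prod_j\Delta_j^{-1}=\prod_jT_j^{2k_j^2}/\Delta_j .
\]
This proves Proposition \ref{prop-bil}.

\end{document}
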